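\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bsa}{{\boldsymbol a}}
\newcommand{\bsp}{{\boldsymbol p}}
\newcommand{\bsq}{{\boldsymbol q}}
\newcommand{\bsu}{{\boldsymbol u}}
\newcommand{\bsv}{{\boldsymbol v}}
\newcommand{\bsw}{{\boldsymbol w}}
\newcommand{\bsz}{{\boldsymbol z}}
\newcommand{\bsalpha}{{\boldsymbol \alpha}}
\newcommand{\bsbeta}{{\boldsymbol \beta}}
\newcommand{\bsxi}{{\boldsymbol \xi}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Objective Fokker-Planck solutions without hypocoercivity]{Rescaled Objective Solutions of a Fokker-Planck equation without hypocoercivity}
\author{Claude}
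\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matthies and Theil showed that shear-symmetric solutions of a nonlinear Fokker-Planck equation approach a Maxwellian after an anisotropic rescaling, at a rate which is algebraic and generically no faster. We give a short, elementary proof. The solution is written as a Gaussian convolution whose coefficients are controlled by one scalar identity for the energy. The upper bound then follows from Taylor's formula, and the lower bound from testing with a sine. The exponents are explicit, and the rescaling can be chosen independently of the initial datum.
\end{abstract}

\maketitle

\section{Introduction}

A gas in uniform shear looks the same at every point to an observer who moves with the flow. Solutions of kinetic equations with this symmetry are examples of the objective solutions of Dumitric\u{a} and James \cite{DJ07}. They also appear under the name homoenergetic solutions, see \cite{JNV19}. Shear heats the gas, so a limiting profile can only emerge after the velocities have been rescaled.

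Matthies and Theil \cite{MT} introduced an anisotropic rescaling for this purpose. Their main result \cite[Theorem 5]{MT} concerns a Fokker-Planck equation whose friction coefficient is the inverse of the kinetic energy. It states that the rescaled solution exists globally and converges in $L^1$ to a Maxwellian, with an algebraic upper bound for all data and an algebraic lower bound for an open dense set of data. We reprove it in the following form (Theorem~\ref{main}).
\begin{itemize}
\item[A)] For all data of finite energy there is a unique global solution, and its distance from the Maxwellian is $O(t^{-1})$.
\item[B)] If one third moment of the datum is nonzero, then the distance is eventually at least a positive multiple of $t^{-3/2}$.
\end{itemize}
For the particular rescaling used in \cite{MT}, the order $t^{-3/2}$ in B) is exact (Proposition~\ref{sharp}). We do not consider the separate results of \cite{MT} on the Boltzmann equation.

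The proof in \cite{MT} is the only earlier one that we know. It constructs solutions by an approximation scheme and applies Villani's hypocoercivity theorem \cite{Vil09} to a limiting equation. The non-autonomous remainder is handled by Duhamel's formula and weighted estimates for three derivatives. The lower bound comes from the equations for the fourth and sixth moments. None of these steps is needed below.

The tools that replace them are classical. Equations with linear drift have Gaussian fundamental solutions, see \cite{Ris89}, and the covariance that appears here at large times is that of Kolmogorov's kernel \cite{Kol34}. Expanding a heat kernel against the moments of the datum is the method of Duoandikoetxea and Zuazua \cite{DZ92}. Algebraic rates for time-dependent scalar coefficients were found in \cite{LT04}, and the decay of a Fokker-Planck flow is related to that of its drift in \cite{ASS20}. Closest in method is the work of Kim, Park and Shim \cite{KPS26} on a gradient flow without shear. They solve a closed covariance equation, represent the solution as a Gaussian convolution, and obtain sharp exponential Wasserstein rates from third moments. The closed equation \eqref{Teq} for the stress tensor and its leading asymptotics are due to \cite{MT}, but we derive both afresh.

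Our contribution is to apply the Gaussian representation to the sheared problem. The only nonlinear difficulty which then remains is to show that the friction coefficient is integrable in time. This follows from identity \eqref{key} by a comparison argument. No result of the papers cited above is used in the proof.

Section 2 describes the equation and its reduction by symmetry. Section 3 contains the theorem and its proof, and Section 4 a brief conclusion. The sharpness statement, on which the theorem does not depend, is proved in the Appendix.

\section{Objective solutions}\label{sec:obj}

Let $\bsalpha,\bsbeta\in\R^2$ be orthonormal and let $\mu\ne0$ be the shear rate. We use coordinates in which $\bsalpha=(1,0)$ and $\bsbeta=(0,1)$, and put $N=\bsalpha\otimes\bsbeta$, so that $N^2=0$ and $\tr N=0$. Only the product $\mu N$ matters, so after replacing $\bsalpha$ by $-\bsalpha$ if necessary we assume $\mu>0$. We write $L^1_k=L^1(\R^2,(1+|\bsw|^k)\dd\bsw)$.

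The equation for the density $f_t(\bsz,\bsw)$, with $\bsz,\bsw\in\R^2$, is
\begin{equation}\label{fp}
\partial_tf+\bsw\cdot\nabla_\bsz f=\Delta_\bsw f+\frac{\rho}{\theta}\,\nabla_\bsw\cdot\bigl(f\,(\bsw-\bsv/\rho)\bigr),
\end{equation}
where $\rho=\int f\dd\bsw$, $\bsv=\int\bsw f\dd\bsw$ and $\theta=\frac12\int|\bsw-\bsv/\rho|^2f\dd\bsw$. We impose the shear symmetry
\begin{equation}\label{shear}
f(\bsz+x\bsalpha+y\bsbeta,\,\bsw+\mu y\bsalpha)=f(\bsz,\bsw)\qquad\text{for all }x,y\in\R,
\end{equation}
which says that $f_t(\bsz,\bsw)=g_t(\bsw-\mu N\bsz)$ for some function $g_t$.

\begin{definition}
A function is \emph{admissible} if it is nonnegative, belongs to $L^1_2$, and has mass one and mean zero.
\end{definition}

If $g_t$ is admissible, then $\rho=1$ and $\bsv=\mu N\bsz$. Since $N^2=0$ and $\tr N=0$, equation \eqref{fp} becomes
\begin{equation}\label{red}
\partial_tg=\nabla\cdot(g\,B_t\bsw)+\Delta g,\qquad B_t=\theta_t^{-1}\Id+\mu N,
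\end{equation}
coupled to
\begin{equation}\label{stress}
\theta_t=\tr T_t,\qquad T_t=\frac12\int\bsw\otimes\bsw\;g_t(\bsw)\dd\bsw .
\end{equation}
By a solution we mean a distributional solution in $C([0,\infty),L^1_2)$ with $\theta_t>0$.

Let $\eta_t$ be a $C^1$ family of symmetric positive definite matrices. The \emph{shape} $G_t$ is the image of $g_t$ under $\bsw\mapsto\bsp=\eta_t\bsw$, that is
\begin{equation}\label{sym}
g_t(\bsw)=\det\eta_t\;G_t(\eta_t\bsw),\qquad f_t(\bsz,\bsw)=\det\eta_t\;G_t\bigl(\eta_t(\bsw-\mu N\bsz)\bigr).
\end{equation}
Testing \eqref{red} with $\varphi(\eta_t\bsw)$ turns the drift $-B_t\bsw$ into $(\dot\eta_t-\eta_tB_t)\eta_t^{-1}\bsp$ and the diffusion matrix $\Id$ into $\eta_t^2$. Hence \eqref{red}--\eqref{stress} is equivalent to the rescaled equation
\begin{equation}\label{shape}
\partial_tG=\nabla\cdot\bigl(G\,(\theta_t^{-1}\Id-F_t)\bsp+\eta_t^2\nabla G\bigr),\qquad F_t=(\dot\eta_t-\mu\,\eta_tN)\eta_t^{-1},
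\end{equation}
with $\theta_t=\frac12\int|\eta_t^{-1}\bsp|^2G_t\dd\bsp$. Clearly $G_0$ is admissible if and only if $g_0$ is.

\section{Convergence to the Maxwellian}

For a symmetric positive definite matrix $K$ let
\[
\Gamma_K(\bsw)=\frac{\exp(-\frac14\,\bsw\cdot K^{-1}\bsw)}{4\pi\sqrt{\det K}} .
\]
This is the centred Gaussian with stress tensor $K$ and Fourier transform $e^{-\bsxi\cdot K\bsxi}$. The Maxwellian is $G^M=\Gamma_\Id$. The rescaling is modelled on
\[
H(t)=\frac1{\mu\,t^{3/2}}\Bigl(\sqrt3\,\bsalpha\otimes\bsalpha+3(\bsalpha\otimes\bsbeta+\bsbeta\otimes\bsalpha)+2\mu t\,\bsbeta\otimes\bsbeta\Bigr).
\]
Since $H(t)$ is positive definite for $t\ge3/\mu$, a smooth convex interpolation with $\Id$ gives a positive definite family $\eta_t$, $t\ge0$, which equals $H(t)$ for large $t$. This family satisfies the hypothesis of the theorem and does not depend on the datum.

\begin{theorem}\label{main}
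Let $\eta\in C^1([0,\infty),\R^{2\times2}_{\mathrm{sym}})$ be positive definite with
\begin{equation}\label{eta}
(\eta_t)_{ij}=H_{ij}(t)\bigl(1+O(t^{-1})\bigr)\qquad\text{as }t\to\infty,\quad i,j=1,2,
\end{equation}
and let $G_0$ be admissible.
\begin{enumerate}
\item Equation \eqref{shape} has a unique global solution $G_t$. It is classical for $t>0$, and the density $f$ in \eqref{sym} satisfies \eqref{fp} and \eqref{shear}.
\item The solution converges to the Maxwellian, and
\begin{equation}\label{upper}
\limsup_{t\to\infty}\;t\,\|G_t-G^M\|_{L^1}<\infty .
\end{equation}
\item If $G_0\in L^1_3$ and $m_3=\int(\bsbeta\cdot\eta_0^{-1}\bsp)^3\,G_0\dd\bsp\ne0$, then
\begin{equation}\label{lower}
\liminf_{t\to\infty}\;t^{3/2}\,\|G_t-G^M\|_{L^1}>0 .
\end{equation}
For every $k\ge3$, in particular for $k=6$, the condition $m_3\neq0$ defines an open dense subset of the admissible data in $L^1_k$, and likewise in $L^1_k\cap L^\infty$.
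\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
\begin{enumerate}
\item This gives \cite[Theorem 5]{MT} with the exponents $\lambda_-=1$ and $\lambda_+=\frac32$, and without the assumption $G_0\in L^\infty$. The asymptotics required there, namely $H(t)$ with denominator $\mu t^{3/2}+O(t)$, hold with zero error for the family constructed above. The choice $\eta_t=T_t^{-1/2}$ made in \cite{MT} also satisfies \eqref{eta}, see Proposition~\ref{sharp}.
\item As in \cite{MT}, the rescaled equation is written for mass one and mean zero. This is no restriction. Let $0\le g_0\in L^1_2$ have mass $m>0$ and mean velocity $\bsu$, and let $\tilde f$, $\tilde G$ belong to the admissible datum $g_0(\cdot+\bsu)/m$. Equation \eqref{fp} is homogeneous of degree one and Galilean invariant. Therefore $m\tilde f_t(\bsz-t\bsu,\bsw-\bsu)$ is a global solution of \eqref{fp} and \eqref{shear} with datum $g_0(\bsw-\mu N\bsz)$. Its shape is $m\tilde G_t(\bsp-\bar\bsp_t)$, where $\bar\bsp_t=\eta_t(\Id-\mu tN)\bsu$. It solves \eqref{shape} with the friction term $\theta_t^{-1}\bsp$ in its general form $m\theta_t^{-1}(\bsp-\bar\bsp_t)$, with $\theta$ as in \eqref{fp}.
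\end{enumerate}
\end{remark}

The proof has four steps.
\begin{enumerate}
\item In subsection~\ref{ss:lin} we solve \eqref{red} explicitly for prescribed $\theta$.
\item In subsection~\ref{ss:mom} we determine $\theta$ and its growth, which gives part (1).
\item In subsection~\ref{ss:up} we rescale the explicit formula and obtain part (2).
\item In subsection~\ref{ss:low} we prove part (3).
\end{enumerate}

\subsection{The solution formula}\label{ss:lin}

Let $\theta:[0,\infty)\to(0,\infty)$ be a given continuous function. Because $N^2=0$, the propagator of $\dot\bsw=-B_t\bsw$ is
\[
\Phi_{t,s}=\exp\Bigl(-\int_s^t\theta_r^{-1}\dd r\Bigr)\bigl(\Id-\mu(t-s)N\bigr).
\]
We put $\Phi_t=\Phi_{t,0}$ and $K_t=\int_0^t\Phi_{t,s}\Phi_{t,s}^*\dd s$, which is positive definite for $t>0$.

\begin{lemma}\label{lin}
For admissible $g_0$, the linear equation \eqref{red} has exactly one solution in $C([0,\infty),L^1_2)$, namely
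\begin{equation}\label{formula}
g_t(\bsw)=\int\Gamma_{K_t}(\bsw-\Phi_t\bsq)\,g_0(\bsq)\dd\bsq,\qquad t>0 .
\end{equation}
It is admissible, and it is a classical solution for $t>0$. Its stress tensor is $T_t=\Phi_tT_0\Phi_t^*+K_t$, and
\begin{equation}\label{Teq}
\dot T=\Id-B_tT-TB_t^* .
\end{equation}
\end{lemma}

\begin{proof}
For $g\in C([0,\infty),L^1_2)$ the Fourier transform $\hat g$ and $\nabla\hat g$ are continuous in $(t,\bsxi)$, and \eqref{red} is equivalent to
\[
\partial_t\hat g+B_t^*\bsxi\cdot\nabla\hat g=-|\bsxi|^2\hat g .
\]
Integration along the characteristics $s\mapsto\Phi_{t,s}^*\bsxi$ shows that this holds if and only if $\hat g_t(\bsxi)=e^{-\bsxi\cdot K_t\bsxi}\,\hat g_0(\Phi_t^*\bsxi)$, which is \eqref{formula}.

The function \eqref{formula} is the convolution of $\Gamma_{K_t}$ with the image of $g_0$ under $\Phi_t$. It is therefore admissible and has the stated stress tensor. It depends continuously on $t$ in $L^1_2$, also at $t=0$, where $K_t\to0$ and $\Phi_t\to\Id$. For $t>0$ we may differentiate under the integral. Finally, \eqref{Teq} follows from $\partial_t\Phi_{t,s}=-B_t\Phi_{t,s}$.
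\end{proof}

\subsection{Growth of the second moments}\label{ss:mom}

With $\theta=\tr T$, equation \eqref{Teq} is a closed ordinary differential equation on the symmetric matrices of positive trace. Its initial value $T_0$ is positive definite because $g_0$ is a density.

\begin{lemma}\label{ode}
Equation \eqref{Teq} with $\theta=\tr T$ has a unique global solution. It satisfies $\int_0^\infty\theta_t^{-1}\dd t<\infty$ and, as $t\to\infty$,
\begin{equation}\label{Tas}
T_{11}=\tfrac13\mu^2t^3+O(t^2),\qquad T_{12}=-\tfrac12\mu t^2+O(t),\qquad T_{22}=t+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Consider the maximal solution. Its components satisfy
\[
\dot T_{11}=1-2\mu T_{12}-\frac{2T_{11}}\theta,\qquad
\dot T_{12}=-\mu T_{22}-\frac{2T_{12}}\theta,\qquad
\dot T_{22}=1-\frac{2T_{22}}\theta .
\]
Adding the first and third equations gives $\dot\theta=-2\mu T_{12}$. The second then reads $\ddot\theta+2\dot\theta/\theta=2\mu^2T_{22}$. Thus, for some constant $a$,
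\begin{equation}\label{key}
\dot\theta+2\log\theta=a+2\mu^2\int_0^tT_{22}\dd s .
\end{equation}

\emph{Lower bounds.} The third equation keeps $T_{22}$ positive. By \eqref{key} we then have $\dot\theta>0$ whenever $\theta<e^{a/2}$, so $\theta\ge\theta_*:=\min\{\theta_0,e^{a/2}\}$. Hence $B_t$ is bounded, $T$ cannot blow up, and the solution is global. In the same way $\dot T_{22}>0$ whenever $T_{22}<\theta_*/2$, so $T_{22}\ge c:=\min\{T_{22}(0),\theta_*/2\}>0$.

Let $\psi=\varepsilon(1+t)^2$. If $\varepsilon\in(0,\theta_0)$ is small enough, then for all $t\ge0$
\[
\dot\psi+2\log\psi=2\varepsilon(1+t)+4\log(1+t)+2\log\varepsilon<a+2\mu^2c\,t\le\dot\theta+2\log\theta .
\]
At a first time with $\theta=\psi$ this would give $\dot\theta>\dot\psi$, which is impossible. So $\theta\ge\varepsilon(1+t)^2$, and $\theta^{-1}$ is integrable.

\emph{Asymptotics.} Since $T_{22}\le T_{22}(0)+t$, we have $T_{22}/\theta=O(t^{-1})$, and therefore $T_{22}=t+O(\log t)$. From \eqref{key} and $\theta\ge\theta_*$ we get $\theta=O(t^3)$, so $\log\theta=O(\log t)$. Now \eqref{key} gives $\dot\theta\sim\mu^2t^2$ and $\theta\sim\frac13\mu^2t^3$. Consequently $T_{22}/\theta$ is integrable and $T_{22}=t+O(1)$. Inserting this in \eqref{key} yields $\dot\theta=\mu^2t^2+O(t)$. The remaining claims follow from $T_{12}=-\dot\theta/(2\mu)$ and $T_{11}=\theta-T_{22}$.
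\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(1)]
Take $T$ from Lemma~\ref{ode}, and define $g$ by \eqref{formula} with $\theta=\tr T$. The stress tensor of $g$ and the matrix $T$ solve the same linear equation \eqref{Teq} with the same initial value. They coincide, so $g$ solves \eqref{red}--\eqref{stress}.

Conversely, Lemma~\ref{lin} applies to any solution, with its own energy as $\theta$. Its stress tensor therefore solves the equation of Lemma~\ref{ode}. This determines $\theta$, and hence $g$. The statements about $G$ and $f$ follow from Section~\ref{sec:obj}.
\end{proof}

\subsection{Asymptotics of the shape}\label{ss:up}

In the variable $\bsp=\eta_t\bsw$, formula \eqref{formula} reads
\begin{equation}\label{G}
G_t(\bsp)=\int\Gamma_{\Sigma_t}(\bsp-M_t\bsq)\,g_0(\bsq)\dd\bsq,\qquad M_t=\eta_t\Phi_t,\quad\Sigma_t=\eta_tK_t\eta_t .
\end{equation}
By Lemma~\ref{ode}, the number $\kappa=\exp(-\int_0^\infty\theta_t^{-1}\dd t)$ is positive.

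\begin{lemma}\label{coef}
As $t\to\infty$,
\[
\sqrt t\,M_t\to-\kappa\begin{pmatrix}0&\sqrt3\\0&1\end{pmatrix}\qquad\text{and}\qquad\Sigma_t=\Id+O(t^{-1}).
\]
\end{lemma}

\begin{proof}
Let $D=\mathrm{diag}(\mu t^{3/2},t^{1/2})$. By \eqref{eta} and \eqref{Tas}, $\eta_tD=R+O(t^{-1})$ and $D^{-1}T_tD^{-1}=Q+O(t^{-1})$, where
\[
R=\begin{pmatrix}\sqrt3&0\\3&2\end{pmatrix},\qquad Q=\begin{pmatrix}1/3&-1/2\\-1/2&1\end{pmatrix},\qquad RQR^*=\Id .
\]
Hence $\eta_tT_t\eta_t=\Id+O(t^{-1})$. Moreover
\[
\sqrt t\,M_t=e^{-\int_0^t\theta^{-1}}\,\eta_tD\begin{pmatrix}(\mu t)^{-1}&-1\\0&1\end{pmatrix}\longrightarrow\kappa R\begin{pmatrix}0&-1\\0&1\end{pmatrix},
\]
which is the first claim. The second follows from $\Sigma_t=\eta_tT_t\eta_t-M_tT_0M_t^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(2)]
Write $\Gamma=\Gamma_{\Sigma_t}$. Since $g_0$ has mass one and mean zero, \eqref{G} gives
\[
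G_t(\bsp)-\Gamma(\bsp)=\int\bigl[\Gamma(\bsp-M_t\bsq)-\Gamma(\bsp)+M_t\bsq\cdot\nabla\Gamma(\bsp)\bigr]g_0(\bsq)\dd\bsq .
\]
By Taylor's formula with integral remainder, the bracket has norm at most $\frac12|M_t\bsq|^2\|\nabla^2\Gamma\|_{L^1}$ in $L^1(\mathrm d\bsp)$. Therefore
\[
\|G_t-G^M\|_{L^1}\le\theta_0\,|M_t|^2\,\|\nabla^2\Gamma_{\Sigma_t}\|_{L^1}+\|\Gamma_{\Sigma_t}-\Gamma_\Id\|_{L^1}.
\]
Near $\Id$ the map $\Sigma\mapsto\Gamma_\Sigma$ is smooth with values in $W^{2,1}(\R^2)$. By Lemma~\ref{coef} both terms are $O(t^{-1})$.
\end{proof}

\subsection{The lower estimate}\label{ss:low}

An odd test function does not see the Maxwellian, but it detects the skewness of the datum.

\begin{proof}[Proof of Theorem~\ref{main}\,(3)]
Note that $m_3=\int q_2^3\,g_0\dd\bsq$, and put $\ell_t(\bsq)=\bsbeta\cdot M_t\bsq$. The Fourier transform of $\Gamma_\Sigma$ gives $\int\sin p_2\;\Gamma_\Sigma(\bsp-\bsa)\dd\bsp=e^{-\Sigma_{22}}\sin a_2$ for every $\bsa\in\R^2$. Using that $G^M$ is even, then \eqref{G}, and then $\int\ell_t\,g_0\dd\bsq=0$, we find
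\[
\|G_t-G^M\|_{L^1}\ge\Bigl|\int\sin p_2\;G_t\dd\bsp\Bigr|=e^{-(\Sigma_t)_{22}}\Bigl|\int(\sin\ell_t-\ell_t)\,g_0\dd\bsq\Bigr| .
\]
By Lemma~\ref{coef}, the function $t^{3/2}(\sin\ell_t-\ell_t)$ converges pointwise to $\kappa^3q_2^3/6$. For large $t$ it is bounded by a fixed multiple of $|\bsq|^3$, because $|\sin x-x|\le|x|^3/6$. Dominated convergence yields
\[
\liminf_{t\to\infty}\;t^{3/2}\|G_t-G^M\|_{L^1}\ge\frac{\kappa^3|m_3|}{6e}>0 .
\]

The functional $m_3$ is linear and continuous on $L^1_k$ for $k\ge3$, so the condition $m_3\ne0$ is open. Fix a bounded, compactly supported admissible $G_*$ with $m_3[G_*]\ne0$. If $m_3[G_0]=0$, then the data $(1-\varepsilon)G_0+\varepsilon G_*$, $0<\varepsilon<1$, are admissible and have $m_3\ne0$. As $\varepsilon\to0$ they converge to $G_0$ in $L^1_k$, and also in $L^\infty$ if $G_0$ is bounded. This proves density and completes the proof of the theorem.
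\end{proof}

\section{Conclusion}

The sheared Fokker-Planck equation is nonlinear only through its energy, and identity \eqref{key} shows that the total friction experienced by a particle is finite. After rescaling, the solution is a nearly standard Gaussian convolved with a copy of the datum contracted by a factor of order $t^{-1/2}$. This explains both estimates: the second moments contribute at most $t^{-1}$, and a nonzero third moment leaves a trace of size $t^{-3/2}$. The argument relies on the drift being linear in the velocity and does not extend to the Boltzmann equation.

\section{Appendix: The rescaling by the stress tensor}

Here we take $g_0$ as the datum and choose the rescaling of \cite{MT}, which keeps the stress tensor of $G_t$ equal to $\Id$.

\begin{proposition}\label{sharp}
Let $g_0$ be admissible and $\eta_t=T_t^{-1/2}$. Then $\eta$ satisfies the hypotheses of Theorem~\ref{main}. If $g_0\in L^1_3$, then $\|G_t-G^M\|_{L^1}=O(t^{-3/2})$. In particular, the exponent in \eqref{lower} is optimal.
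\end{proposition}

\begin{proof}
The matrix $T_t$ is positive definite and $C^1$ in $t$, hence so is $\eta_t$. Put $\delta=\sqrt{\det T}$. The Cayley-Hamilton theorem gives $(T+\delta\,\Id)^2=(\theta+2\delta)T$, and therefore
\[
T^{-1/2}=\frac1{\delta\sqrt{\theta+2\delta}}\begin{pmatrix}T_{22}+\delta&-T_{12}\\-T_{12}&T_{11}+\delta\end{pmatrix}.
\]
By \eqref{Tas}, up to factors $1+O(t^{-1})$, we have $\delta=\mu t^2/(2\sqrt3)$ and $\delta\sqrt{\theta+2\delta}=\mu^2t^{7/2}/6$. Substitution gives \eqref{eta}.

For this rescaling $\Sigma_t+M_tT_0M_t^*=\Id$. Replacing $g_0$ by $\Gamma_{T_0}$ in the integral \eqref{G} therefore produces $G^M$, so that
\[
G_t(\bsp)-G^M(\bsp)=\int\Gamma_{\Sigma_t}(\bsp-M_t\bsq)\,(g_0-\Gamma_{T_0})(\bsq)\dd\bsq .
\]
All moments of $g_0-\Gamma_{T_0}$ of order at most two vanish. Taylor's formula, taken one order further than in subsection~\ref{ss:up}, now gives
\[
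\|G_t-G^M\|_{L^1}\le\tfrac16\,|M_t|^3\,\|\nabla^3\Gamma_{\Sigma_t}\|_{L^1}\int|\bsq|^3\,|g_0-\Gamma_{T_0}|\dd\bsq=O(t^{-3/2}).\qedhere
\]
\end{proof}

Since $m_3=\int q_2^3\,g_0\dd\bsq$ does not involve $\eta$, the argument of subsection~\ref{ss:low} shows that $m_3\ne0$ is also an open dense condition on $g_0$. This remains true if $T_0$ is prescribed. Indeed, the perturbing density can be given any positive definite stress tensor by an upper triangular change of variables, which only multiplies $m_3$ by a nonzero factor.

\end{document}
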